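\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\bar\zeta}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{\bf Coupled Photon-Graviton Scattering and the Kerr-Newman/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The absorption probability for coupled photons and gravitons near the superradiant bound of a near-extreme Kerr-Newman black hole is obtained in closed form, for any ratio of charge to spin and for both real and complex conformal weights. It has the form of the classic Kerr result, corrected by one rational factor which interpolates between spin one and spin two. For real weights the near-region flux is exactly a sum of two thermal CFT correlators, with weights $(h-1,h)$ and $(h-2,h)$. This extends the scattering test of the Kerr-Newman/CFT correspondence to the Einstein-Maxwell field itself.
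\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kerr/CFT conjecture \cite{GHSS} and its extension to Kerr-Newman \cite{HMNS} describe the throat of a near-extreme black hole by a two-dimensional conformal field theory. One test is scattering near the superradiant bound, where the throat should absorb as a thermal CFT does. This test was carried out for scalars on Kerr in \cite{BHSS}. Hartman, Song and Strominger \cite{HSS} extended it to charged scalars and fermions on Kerr-Newman (see also \cite{CL}). They could treat photons and gravitons only at $Q=0$, where the amplitudes were known from \cite{SC,TP}. On a charged rotating black hole the two fields mix, and no separation of their equations was known \cite{Chandra}.

Dias, Godazgar and Santos later separated the coupled equations in the throat and found the long-lived quasinormal modes \cite{DGS}. The conformal weights were computed numerically in \cite{GS}. Very recently Hintz separated the equations on the whole exterior \cite{Hintz}. His equations have been used to compute quasinormal modes \cite{DCH}, including an analytic near-extreme spectrum \cite{DB}, and the radiation carried by an outgoing mode \cite{Moto}. Destounis has computed absorption and conversion by near-extreme black holes numerically \cite{Dest}. To our knowledge neither an analytic near-superradiant absorption probability nor a comparison with the CFT has been given for the coupled fields. In this paper we give both.

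Consider a mode of frequency $\omega>0$, angular momentum $m>0$ and Hintz separation constant $\lambda$, and define
\be\label{defs}
\tau=\frac{r_+-r_-}{r_+}\ ,\qquad n=\frac{\omega-m\Omega_H}{2\pi T_H}\ ,\qquad k=2r_+\omega\ ,
\ee
\be\label{beta}
h=\tfrac12+\beta\ ,\qquad \beta^2=\lambda^2-\frac{9a^2}{4Q^2}-\frac{a^2k^2}{M^2}\ .
\ee
We take $\tau\to0$ with $n$ fixed. For real $\beta>0$ we find
\be\label{main}
P_{abs}=\cM_s\,\frac{(k\tau)^{2\beta}e^{\pi k}\sinh\pi n}{\pi\,\Gamma(2\beta)^2\,\Gamma(1+2\beta)^2}\,
\big|\Gamma(h-s+ik)\,\Gamma(h+s+ik)\,\Gamma(h+i(n-k))\big|^2\ ,
\ee
where
\be\label{mix}
\cM_s=\frac{\Lambda_s+Q\beta}{\Lambda_s-Q\beta}\ ,\qquad \Lambda_s=M\lambda+(-1)^s\frac{3a^2}{2Q}\ .
\ee
Without the mixing factor $\cM_s$, (\ref{main}) has the form of the spin-$s$ Kerr result. With it, the choices $s=1$ and $s=2$ give the same answer, so one formula describes both fields. For imaginary $\beta$ the result is (\ref{osc}), and the mixing factor only shifts the phase of an oscillation in $\log\tau$.

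The mixing factor comes entirely from the far region. In units $r_+=1$ the near region absorbs energy at the rate
\be\label{mainnear}
\frac{dE_{abs}}{dt}=\frac{\omega}{8\pi^2}\Big(\|J_2\|^2P_2^{near}+2\|J_1\|^2P_1^{near}\Big)\ ,
\ee
\be\label{Pnear}
P_s^{near}=\frac{\tau^{2\beta}\sinh\pi n}{\Gamma(2\beta)^2}\,|\Gamma(h-s+ik)|^2\,|\Gamma(h+i(n-k))|^2\ .
\ee
Here $J_2$ and $J_1$ are the boundary values of the Weyl and Maxwell scalars. Each term is the Fourier transform of a CFT two-point function, and at $Q=0$ these terms are the separate graviton and photon results of \cite{HSS}.

We take the separation from \cite{Hintz} and the flux formulae from \cite{HH,TP,Dest}. The near-horizon exponent and radial functions are those which underlie the spectra of \cite{DGS,DB}. What we add is the far-region solution and its connection to the throat, the resulting closed form with a bound on its error, and the decomposition (\ref{mainnear}). We do not compute the phases of the reflected waves.

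Sections 2 and 3 collect what is needed about the geometry and the CFT. Section 4 derives the absorption probability and makes the comparison. Section 5 checks the result in the Kerr and Reissner-Nordstr\"om limits. Appendix A verifies the separation in our variables and appendix B bounds the matching error.

\section{Macroscopic geometry}

\subsection{Kerr-Newman geometry}
We use Gaussian units with $G=1$ and the Newman-Penrose conventions of \cite{Chandra,Hintz}. The metric is
\be
ds^2=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\theta^2-\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2\ ,
\ee
with
\be
\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)\ ,\qquad \zeta=r-ia\cos\theta\ ,\qquad\Sigma=\zeta\bz\ .
\ee
We assume $a,Q>0$. The horizon has
\be
T_H=\frac{r_+-r_-}{4\pi(r_+^2+a^2)}\ ,\qquad\Omega_H=\frac{a}{r_+^2+a^2}\ .
\ee
In the Kinnersley tetrad the only nonzero Maxwell scalar is $\phi_1=Q/2\zeta^2$. On modes $e^{-i\omega t+im\phi}$ the tetrad derivatives reduce to
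\be
\cD=l^\mu\p_\mu=\p_r+\frac{iK_r}{\Delta}\ ,\qquad \cL_j=\p_\theta+K_\theta+j\cot\theta\ ,
\ee
\be
K_r=am-(r^2+a^2)\omega\ ,\qquad K_\theta=\frac{m}{\sin\theta}-a\omega\sin\theta\ ,
\ee
together with $\cD^\dagger$ and $\cL_j^\dagger$, in which $K_r$ and $K_\theta$ have the opposite sign.

\subsection{Near-extreme limit}
When expanding in $\tau$ we set $r_+=1$ and $x=r-1$. Then
\be\label{exact}
\Delta=x(x+\tau)\ ,\qquad K_r=-\Big(\frac{n\tau}{2}+kx+\omega x^2\Big)\ .
\ee
Up to corrections of order $\tau$,
\be\label{ext}
M=1\ ,\qquad a^2+Q^2=1\ ,\qquad k=\frac{2am}{1+a^2}\ .
\ee
The region $x\ll1$ is the throat. Its $SL(2,R)_R$ isometry group contains a dilation which rescales $x$ and the corotating time inversely. Under the dilation $l$ scales like $\p_x$ and the angular legs of the tetrad are invariant. The left-moving temperature is \cite{HMNS}
\be\label{TL}
T_L=\frac{M^2+a^2}{4\pi Ma}\ .
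\ee

\section{Microscopic scattering}

In the dual description the incident wave is a source for CFT operators, and the absorption rate is the Fourier transform of their thermal commutator \cite{MS,BHSS}. For a neutral bosonic operator of weights $(h_L,h_R)$, conformal symmetry gives \cite{HSS}
\be\label{cft}
P_{CFT}\propto T_L^{2h_L-1}T_R^{2h_R-1}\sinh\big(\pi\tilde\omega_L+\pi\tilde\omega_R\big)\,|\Gamma(h_L+i\tilde\omega_L)|^2\,|\Gamma(h_R+i\tilde\omega_R)|^2\ .
\ee
Here $T_R\propto\tau$ and $\tilde\omega_L=m/2\pi T_L$. Equality of the bulk and CFT Boltzmann factors requires $\tilde\omega_L+\tilde\omega_R=n$. Using (\ref{ext}) and (\ref{TL}),
\be\label{dict}
\tilde\omega_L=k\ ,\qquad\tilde\omega_R=n-k\ .
\ee
Primary operators of different weights have vanishing two-point function. If several are sourced at once, the rate is therefore a sum of terms (\ref{cft}) with no interference.

\section{Coupled photons and gravitons}

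Choose the perturbed tetrad so that $\phi_0=\phi_2=0$. From the perturbed Weyl scalars and spin coefficients in this frame define
\be
\psi_2=\Psi_0\ ,\qquad\psi_1=\sqrt2\,\zeta\Psi_1\ ,\qquad\hat\kappa=\frac{\kappa}{\sqrt2\,\zeta^2}\ ,\qquad\hat\sigma=\frac{\bz\,\sigma}{\zeta^2}\ .
\ee
Every solution of the linearized Einstein-Maxwell equations obeys Chandrasekhar's system \cite{Chandra,Hintz}
\be\label{chandra}
\begin{aligned}
\Big(\cL_2-\frac{3ia\sin\theta}{\zeta}\Big)\psi_2-\Big(\cD+\frac3\zeta\Big)\psi_1&=-2c_+\hat\kappa\ ,\\
\Delta\Big(\cD^\dagger+\frac{2\Delta'}{\Delta}-\frac3\zeta\Big)\psi_2+\Big(\cL^\dagger_{-1}+\frac{3ia\sin\theta}{\zeta}\Big)\psi_1&=2c_-\hat\sigma\ ,\\
\Big(\cD+\frac3\zeta\Big)\hat\sigma-\Big(\cL^\dagger_{-1}+\frac{3ia\sin\theta}{\zeta}\Big)\hat\kappa&=\frac{\bz}{\zeta^2}\psi_2\ ,\\
\Delta\Big(\cD^\dagger+\frac{2\Delta'}{\Delta}-\frac3\zeta\Big)\hat\kappa+\Big(\cL_2-\frac{3ia\sin\theta}{\zeta}\Big)\hat\sigma&=\frac{2\bz}{\zeta^2}\psi_1\ ,
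\end{aligned}
\ee
where $c_\pm=3(M-Q^2/\bz)\pm Q^2\zeta/\bz^2$. The energy fluxes depend only on these fields, so we will not need to reconstruct the metric.

Group the fields into doublets $\bF=(\psi_2,\,2iQ\hat\kappa)^T$ and $\bG=(\psi_1,\,2iQ\hat\sigma)^T$. Let $\sigma_j$ be the Pauli matrices and
\be
\bZ=\begin{pmatrix}1/\bz&0\\0&1/\zeta\end{pmatrix},\quad
\bv=\begin{pmatrix}a\sin\theta&(M\bz-Q^2)/Q\\(M\zeta-Q^2)/Q&-a\sin\theta\end{pmatrix},\quad
\xi=\frac{2\omega Q^2}{M^2-Q^2}\ .
\ee
Hintz's result, in the form verified in appendix A, is that the solutions are sums of modes
\be\label{modes}
\bF=\bZ\,\big(R_1+iR_2\,\bv\sigma_1\big)\frac{\chi}{\sqrt{\sin\theta}}\ ,\qquad
\bG=\bZ\,\big(\Delta R_2\,\sigma_1-iR_1\,\bv\big)\frac{\chi}{\sqrt{\sin\theta}}\ .
\ee
The two-component function $\chi(\theta)$ satisfies
\be\label{angular}
\cH\chi=\lambda\chi\ ,\qquad\cH=-i\sigma_1\p_\theta-\Theta_2\sigma_2+\Theta_3\sigma_3\ ,
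\ee
\be
\Theta_2=K_\theta+\tfrac32\cot\theta-\xi a\sin\theta\ ,\qquad\Theta_3=\frac MQ\big(\tfrac32+\xi a\cos\theta\big)\ .
\ee
For real $\omega$ the operator $\cH$ is self-adjoint and has a complete set of eigenfunctions, orthonormal with respect to $d\theta$ \cite{Hintz}. The radial equations are
\be\label{radial}
(\cD-i\xi)R_1=-b_+(r)R_2\ ,\qquad
\Delta\Big(\cD^\dagger+i\xi+\frac{2\Delta'}{\Delta}\Big)R_2=-b_-(r)R_1\ ,
\ee
with
\be
b_\pm(r)=\frac{\xi(Mr-Q^2)}{Q}-\frac{3iM}{2Q}\pm i\lambda\ .
\ee
The ingoing solution behaves at the horizon as $R_s\sim\Delta^{-s}\exp(i\int K_r\,dr/\Delta)$.

\subsection{Energy fluxes}
The time-averaged incident and absorbed powers are \cite{HH,TP,Dest}
\be\label{powers}
\begin{aligned}
\frac{dE_{in}}{dt}&=\lim_{r\to\infty}\int d\Omega\,r^2\Big(\frac{|\Psi_0|^2}{64\pi\omega^2}+\frac{|\phi_0|^2}{8\pi}\Big)\ ,\\
\frac{dE_{abs}}{dt}&=\frac{\omega}{\omega-m\Omega_H}\int dA\,\Big(\frac{|\sigma_H|^2}{4\pi}+\frac{|\phi_{0H}|^2}{2\pi}\Big)\ .
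\end{aligned}
\ee
Here $\phi_0$ and $\sigma$ refer to the frame in which $l$ remains geodesic. The subscript $H$ means that $l$ has been rescaled by $\Delta/2(r^2+a^2)$, so that it generates the horizon. The shear obeys $|\sigma_H|=|\Psi_{0H}|/(2\pi T_H\sqrt{1+n^2})$.

To reach the geodesic frame we make a null rotation with parameter $\epsilon$. It leaves $\Psi_0$ unchanged, sends $\kappa\to\kappa-(\cD+1/\zeta)\epsilon$, and generates $\phi_0=2\phi_1\epsilon$. Setting the new $\kappa$ to zero gives
\be\label{phi0}
\Big(\cD+\frac3\zeta\Big)\phi_0=\sqrt2\,Q\hat\kappa\ .
\ee
On the incoming wave at infinity $\cD\to-2i\omega$. At the horizon $\Delta\cD\phi_0\to-(r_+-r_-)(1+in)\phi_0$. In both places the two terms of (\ref{powers}) then combine into the norm of $\bF$, as also found in \cite{Dest}:
\be\label{fluxF}
\frac{dE_{in}}{dt}=\lim_{r\to\infty}\frac{\int d\Omega\,|r\bF|^2}{64\pi\omega^2}\ ,\qquad
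\frac{dE_{abs}}{dt}=\lim_{r\to r_+}\frac{\omega\int d\Omega\,|\Delta^2\bF|^2}{8\pi(r_+-r_-)^3\,n(n^2+1)}\ .
\ee

Now insert (\ref{modes}). At infinity $\bZ\bv\sigma_1\to M/Q$, so $\bF$ is proportional to $\chi/\sqrt{\sin\theta}$. The upper and lower components of $\chi$ are thus the graviton and photon profiles of the incident wave. At the horizon only the $R_2$ term survives. Since
\be\label{unitary}
\bv\,\bZ^\dagger\bZ\,\bv=\frac{\bv^2}{\Sigma}=\frac{M^2-Q^2}{Q^2}+\frac{\Delta}{\Sigma}\ ,
\ee
the matrix $\bZ\bv\sigma_1$ is there a constant times a unitary matrix. It follows that both fluxes are diagonal in $\lambda$. Each mode has its own absorption probability
\be\label{Pexact}
P_{abs}=\frac{8\omega^3(M^2-Q^2)}{Q^2(r_+-r_-)^3\,n(n^2+1)}\,\frac{Y_{abs}^2}{Y_{in}^2}\ ,
\ee
where
\be
Y_{abs}=\lim_{r\to r_+}|\Delta^2R_2|\ ,\qquad Y_{in}=\lim_{r\to\infty}\Big|R_1+\frac{iM}{Q}\,rR_2\Big|\ .
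\ee
This holds at any temperature. An arbitrary incident mixture of photons and gravitons, with normalized profile $\sum_\lambda c_\lambda\chi_\lambda$, loses the fraction $\sum_\lambda|c_\lambda|^2P_{abs}(\lambda)$ of its energy.

The two helicities of a real wave are the components $(\omega,m)$ and $(-\omega,-m)$. They are exchanged by $\chi(\theta)\to\sigma_3\chi(\pi-\theta)$ and $(R_1,R_2)\to(\bar R_1,-\bar R_2)$, which preserves $\lambda$ and (\ref{Pexact}). We may therefore take $\omega,m>0$.

\subsection{Near region}
For $x\ll1$, (\ref{exact}) reduces the radial equations to
\be\label{neareq}
\begin{aligned}
R_1'-i\,\frac{kx+n\tau/2}{x(x+\tau)}R_1&=-b_+R_2\ ,\\
x(x+\tau)R_2'+\big[i(kx+n\tau/2)+2(2x+\tau)\big]R_2&=-b_-R_1\ .
\end{aligned}
\ee
From now on $b_\pm$ without an argument denotes the horizon value at extremality,
\be\label{bpm}
b_\pm=kQ-\frac{3i}{2Q}\pm i\lambda\ ,\qquad b_+b_-=\beta^2-\big(\tfrac32+ik\big)^2\ ,
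\ee
where the second equality uses (\ref{beta}) and (\ref{ext}). Note that $\beta^2$ is real and that $b_\pm\neq0$. We take $\beta$ to be positive or positive imaginary, and exclude $\beta=0$.

Define
\be\label{rho}
\rho_s=x^{-s-in/2}\Big(1+\frac x\tau\Big)^{-s+i(n/2-k)}{}_2F_1\Big(h-s-ik,\,1-h-s-ik,\,1-s-in,\,-\frac x\tau\Big)\ .
\ee
These are the spin-$s$ throat functions of \cite{HSS}. The differentiation formulae for ${}_2F_1$ show that the ingoing solution of (\ref{neareq}) is
\be\label{nearsol}
R_2=\rho_2\ ,\qquad R_1=\frac{b_+}{1+in}\,\rho_1\ .
\ee
It has $Y_{abs}=\tau^2$. For $x\gg\tau$,
\be\label{As}
\rho_s\to A_s\,x^{\beta-\frac12-s}+(\beta\to-\beta)\ ,\qquad
A_s=\frac{\tau^{\frac12-\beta-\frac{in}2}\,\Gamma(2\beta)\,\Gamma(1-s-in)}{\Gamma(h-s-ik)\,\Gamma(h-i(n-k))}\ .
\ee
Here and below $\beta\to-\beta$ includes $h\to1-h$.

\subsection{Far region}
For $x\gg\tau$ we set $\tau=0$, so that $\xi=kQ^2/a^2$. In terms of $u=(x^{3/2}R_1,\,x^{5/2}R_2)^T$ the equations are
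\be\label{fareq}
xu'=(N_0+xN_1)u\ ,
\ee
\be
N_0=\begin{pmatrix}\frac32+ik&-b_+\\-b_-&-\frac32-ik\end{pmatrix},\qquad
N_1=\frac{k}{2a^2}\begin{pmatrix}i(1+Q^2)&-2Q\\-2Q&-i(1+Q^2)\end{pmatrix}.
\ee
Eliminating either component of $u$ gives a second-order equation with an extra singular point. We instead diagonalize $N_1$, whose eigenvalues are $\pm ik/2$, by writing
\be\label{rotate}
u=f_+\begin{pmatrix}1\\iQ\end{pmatrix}+f_-\begin{pmatrix}Q\\i\end{pmatrix}.
\ee
Substitution gives
\be
\begin{aligned}
xf_+'&=\big(ik-\tfrac32+\tfrac12ikx\big)f_++i\bar b_+f_-\ ,\\
xf_-'&=-\big(ik-\tfrac32+\tfrac12ikx\big)f_--i\bar b_-f_+\ .
\end{aligned}
\ee
The off-diagonal terms are now constant, so $f_-$ obeys a confluent hypergeometric equation. By the complex conjugate of (\ref{bpm}) its exponents are $\pm\beta$. One solution is
\be\label{farsol}
\begin{aligned}
f_-&=x^\beta e^{-ikx/2}\,{}_1F_1(h-2+ik,\,2h,\,ikx)\ ,\\
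f_+&=\frac{i(h-2+ik)}{\bar b_-}\,x^\beta e^{-ikx/2}\,{}_1F_1(h-1+ik,\,2h,\,ikx)\ ,
\end{aligned}
\ee
and the other follows from $\beta\to-\beta$. The incident amplitude involves $f_-$ alone. For (\ref{farsol}), as $x\to\infty$,
\be\label{farlarge}
R_1+\frac{ix}{Q}R_2=-\frac{a^2}{Q}\,x^{-3/2}f_-\ \to\ -\frac{a^2}{Q}\,\frac{\Gamma(1+2\beta)}{\Gamma(h+2-ik)}\,(-ik)^{2-h-ik}\,x^{-ik}e^{-ikx/2}\ ,
\ee
with $\arg(-ik)=-\pi/2$.

\subsection{Matching}
The horizon flux is measured by $R_2=ix^{-5/2}(Qf_++f_-)$, which is a different combination from the one measured at infinity. This is the origin of the mixing factor. For $x\ll1$ the solution (\ref{farsol}) has
\be\label{farsmall}
R_2\to i\Big(1+\frac{iQ(h-2+ik)}{\bar b_-}\Big)x^{\beta-\frac52}=-\frac{\Lambda_2+Q\beta}{\bar b_-}\,x^{\beta-\frac52}\ .
\ee
The terms in $k$ have cancelled in the numerator. Two identities follow directly from (\ref{beta}) and (\ref{mix}):
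\be\label{id1}
\Lambda_2^2-Q^2\beta^2=a^2|b_-|^2\ ,
\ee
\be\label{id2}
(\Lambda_2\pm Q\beta)(\Lambda_1\mp Q\beta)=a^2\big[(\beta\mp\tfrac32)^2+k^2\big]\ .
\ee
By (\ref{id1}), $\cM_2$ is finite and positive for real $\beta$, and is a pure phase for imaginary $\beta$.

Comparing (\ref{farsmall}) with (\ref{As}), the ingoing mode continues into the far region as $-\bar b_-A_2/(\Lambda_2+Q\beta)$ times (\ref{farsol}), plus the same with $\beta\to-\beta$. It suffices to match $R_2$, because (\ref{neareq}) then determines $R_1$. Define
\be
W_s(\beta)=\frac{(-ik\tau)^{-\beta}\,\Gamma(2\beta)\,\Gamma(1+2\beta)}{\Gamma(h-s-ik)\,\Gamma(h+s-ik)\,\Gamma(h-i(n-k))}\ .
\ee
Then (\ref{farlarge}) and (\ref{id1}) give
\be\label{Yin}
Y_{in}^2=\frac{a^2}{Q^2}\,k^3\tau\,e^{-\pi k}\,|\Gamma(-1-in)|^2\,\frac{|W_2(\beta)+\cM_2W_2(-\beta)|^2}{|\cM_2|}\ .
\ee

\subsection{Scattering}
Insert (\ref{Yin}) in (\ref{Pexact}) and use $|\Gamma(-1-in)|^2=\pi/[n(n^2+1)\sinh\pi n]$. The result is the case $s=2$ of
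\be\label{full}
\boxed{\ P_{abs}=\frac{|\cM_s|\;e^{\pi k}\sinh\pi n}{\pi\,\big|W_s(\beta)+\cM_sW_s(-\beta)\big|^2}\ }
\ee
The case $s=1$ is the same number. Indeed, if $g(\beta)=(\beta-\frac32-ik)/(\beta+\frac32-ik)$ then $W_2(\pm\beta)=g(\pm\beta)W_1(\pm\beta)$, while (\ref{id2}) gives
\be
\frac{\cM_2}{\cM_1}=\frac{(\beta-\frac32)^2+k^2}{(\beta+\frac32)^2+k^2}=\frac{g(\beta)}{g(-\beta)}\ .
\ee
The modulus of this ratio is $|g(\beta)|^2$ for both real and imaginary $\beta$, so $g$ cancels from (\ref{full}).

Appendix B shows that the relative error of (\ref{full}) is $O(\tau^{1/2})$. If $2\beta$ is a positive integer, the term $W_s(-\beta)$ is to be omitted and the error is $O(\tau^{1/2}\log\tau)$.

For real $\beta$ the term $W_s(-\beta)$ is suppressed by $\tau^{2\beta}$, and dropping it gives (\ref{main}). For $\beta=i\delta$ the two terms are comparable. The reflection formula gives $|W_s(\pm i\delta)|=w_\pm/(\sqrt\pi\sinh2\pi\delta)$, where
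\be
w_\pm=e^{\mp\pi\delta/2}\cosh\pi(k\mp\delta)\,\sqrt{\cosh\pi(n-k\mp\delta)}\ .
\ee
Therefore
\be\label{osc}
P_{abs}=\frac{e^{\pi k}\sinh\pi n\,\sinh^22\pi\delta}{w_+^2+w_-^2+2w_+w_-\cos\psi}\ ,\qquad
\psi=\arg\frac{W_s(i\delta)}{W_s(-i\delta)}-2\arctan\frac{Q\delta}{\Lambda_s}\ .
\ee
The phase is $-2\delta\log\tau$ plus a term independent of $\tau$. The denominator never vanishes, since
\be\label{wineq}
\frac{w_+}{w_-}<\frac{\cosh\pi(k-\delta)}{\cosh\pi(k+\delta)}<1\ .
\ee
These modes are absorbed, or for $n<0$ amplified, by an amount which does not go to zero with the temperature. The envelope of the oscillation is the same function of $(\delta,k,n)$ as on Kerr, and the mixing enters only through the last term of $\psi$.

\subsection{Field perturbations}
For the comparison with the CFT we take $\beta$ real, as in \cite{HSS}, and work in the limit $\tau\to0$ at fixed $x/\tau$. The $R_1$ term of $\bF$ is then negligible, and
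\be
\bF=\rho_2(x)\begin{pmatrix}S_2\\S_1\end{pmatrix},\qquad
\begin{pmatrix}S_2\\S_1\end{pmatrix}=\frac{i\,\bZ\bv\sigma_1\chi}{\sqrt{\sin\theta}}\bigg|_{r=r_+}\ .
\ee
The term $3/\zeta$ in (\ref{phi0}) is also negligible. By (\ref{neareq}) and (\ref{nearsol}) we have $\cD\rho_1=-(1+in)\rho_2$, so (\ref{phi0}) can be integrated. Its homogeneous solution is singular on the future horizon and is discarded. The result is
\be
\Psi_0=\rho_2(x)\,S_2(\theta)\ ,\qquad\phi_0=\frac{i\,\rho_1(x)\,S_1(\theta)}{\sqrt2\,(1+in)}\ .
\ee
Although the fields are coupled, the Weyl scalar has the radial profile of a free spin-2 field, and the Maxwell scalar has that of a free spin-1 field with the same $h$.

We define the sources as the leading coefficients at the boundary of the throat,
\be\label{falloff}
\Psi_0\to J_2(\theta)\,x^{h-3}\ ,\qquad\phi_0\to J_1(\theta)\,x^{h-2}\ .
\ee
From (\ref{As}),
\be\label{sources}
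J_2=A_2S_2\ ,\qquad J_1=\frac{iA_1S_1}{\sqrt2\,(1+in)}=-\frac{iA_2S_1}{\sqrt2\,(h-2-ik)}\ .
\ee
The ratio $J_1/J_2$ is independent of $n$ and $\tau$. A given mode thus turns on both sources, in a proportion fixed by its angular function.

With $\|f\|^2=\int d\Omega\,|f|^2$, the absorbed power (\ref{fluxF}) becomes
\be
\frac{dE_{abs}}{dt}=\frac{\omega\tau\,\big(\|S_2\|^2+\|S_1\|^2\big)}{8\pi\,n(n^2+1)}
=\frac{\omega\tau}{8\pi}\left(\frac{\|J_2\|^2}{n(n^2+1)|A_2|^2}+\frac{2\|J_1\|^2}{n|A_1|^2}\right).
\ee
Substituting (\ref{As}), and using $|\Gamma(-in)|^2=\pi/(n\sinh\pi n)$ in the second term, we obtain (\ref{mainnear}) and (\ref{Pnear}).

\subsection{Conformal weight}
The scalars $\Psi_0$ and $\phi_0$ contain $s=2$ and $s=1$ factors of $l$. Under the dilation of the throat they transform like tensor components with $s$ lower radial indices. If such a component falls off as $x^p$, its coefficient sources an operator of dimension $1+p+s$ \cite{HSS}. In (\ref{falloff}) we have $p=h-1-s$, so both operators have
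\be
h_R=h=\tfrac12+\beta\ .
\ee

\subsection{Comparison to CFT}
Let $J_s$ couple to an operator $\mathcal O_s$ of spin $s$, so that
\be
(h_L,h_R)=(h-s,\,h)\ ,\qquad s=1,2\ .
\ee
With the dictionary (\ref{dict}), the CFT rate (\ref{cft}) for $\mathcal O_s$ is $P_s^{near}$ up to the normalization of the operator. The two operators have different weights, so the CFT predicts that their rates add without interference. This is the gravity result (\ref{mainnear}). The dictionary is the one already used for charged scalars and fermions, and the numerical coefficients in (\ref{mainnear}) do not depend on the charge or on the mode.

The agreement has the same status as in \cite{HSS}. The right-moving weight is derived, whereas the left-moving weight is assigned from the spin and is tied to the choice of $\Psi_0$ and $\phi_0$ as sources. The full probability (\ref{full}) does not depend on that choice.

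\section{Limits}

\subsection{Kerr}
As $Q\to0$ the angular spectrum splits into a gravitational branch ($s=2$, upper sign) and an electromagnetic branch ($s=1$, lower sign), with \cite{DCH,DB}
\be
\lambda=\pm\frac{3M}{2Q}+O(Q)\ ,\qquad\lambda^2-\frac{9M^2}{4Q^2}\to K^s_\ell-2am\omega-2\ .
\ee
Here $K_\ell^s$ is the Teukolsky constant in the convention of \cite{HSS}. Then $k\to m$ and $\beta^2\to\frac14+K_\ell^s-2m^2$, which is the Kerr exponent. On each branch the corresponding $\Lambda_s$ diverges, so $\cM_s\to1$. Equation (\ref{main}) therefore reduces to the graviton formula of \cite{SC,TP,HSS} on one branch and to the photon formula on the other.

\subsection{Reissner-Nordstr\"om}
Now let $a\to0$ at extremality with $m\geq1$ fixed. The product $\xi a$ tends to $2m$, so $\cH$ does not reduce to its static form. It is nevertheless solvable, because in this limit
\be
e^{-i\theta\sigma_1/2}\,\cH\,e^{i\theta\sigma_1/2}=\frac12-i\sigma_1\p_\theta-\frac{\frac32+m\cos\theta}{\sin\theta}\,\sigma_2+m\sigma_3\ .
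\ee
Apart from the constant, this is a Dirac operator on the sphere with monopole charge $m$, mass $m$ and azimuthal number $\frac32$. Its eigenvalues are $\lambda=\frac12\pm j$ for integers $j\geq m+1$. For $m\geq2$ there is also the unpaired value $\lambda=\frac12-m$, with eigenfunction $(0,\,\sin^m\theta\,\tan^{3/2}\frac\theta2)^T$. Since $\beta\to|\lambda|$, the weights are
\be
h=\ell+2\quad(\ell\geq m)\ ,\qquad h=\ell\quad(\ell\geq\max(m,2))\ .
\ee
These are the two families seen numerically in \cite{GS}.

The mixing factor is essential in this limit. Take the mode $\ell=m=h=2$. Since $\cH$ and $Q$ depend only on $a^2$, we have $\lambda=-\frac32+O(a^2)$ and $b_-=k+O(a^2)$. Then (\ref{id1}) gives $\cM_2\approx a^2k^2/9$, and $|\Gamma(h-2+ik)|^2\approx k^{-2}$. Using $\omega\approx2a$ and writing $\varpi=\omega-m\Omega_H$, (\ref{main}) becomes
\be
P_{abs}\approx\frac{a^2k^3\tau^3\,n(n^2+1)}{36}=\frac49\,M^8\omega^5\,\varpi\,\big(\varpi^2+4\pi^2T_H^2\big)\ .
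\ee
If we formally set $\varpi=\omega$ and $T_H=0$, this is $\frac49(M\omega)^8$, the low-frequency absorption probability of the corresponding quadrupole mode of extreme Reissner-Nordstr\"om.\footnote{For $M=Q=1$ the odd-parity potential of this mode \cite{Chandra} is $(1-1/r)^2(6/r^2-8/r^3+4/r^4)$. The static solution $r^3+\frac12r^2-\frac12-1/r$ behaves as $5(r-1)$ at the horizon and as $r^3$ at infinity. Matching it to spherical Bessel functions of orders one and two gives $4\omega^8/9$.} Without $\cM_2$ even the power of $\omega$ would be wrong.

\appendix

\section{Separation of the wave equation}
This appendix repeats the argument of \cite{Hintz} in our variables. Define
\be
\p_\pm=\sqrt\Delta\,\p_r\mp i\p_\theta\ ,\qquad p_\pm=\sqrt\Delta\pm a\sin\theta\ ,\qquad
y_\pm=\Delta^{5/4}\sqrt{\sin\theta}\,\Big(\bF\pm\frac{i\bG}{\sqrt\Delta}\Big)\ ,
\ee
\be
q_\pm=\frac{iK_r-\frac34\Delta'}{\sqrt\Delta}\pm i\big(K_\theta+\tfrac32\cot\theta\big)\ .
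\ee
Linear combinations of the first two and the last two equations in (\ref{chandra}) give
\be
(\p_+-B)\,y_+=T\,y_-\ ,\qquad(\p_-+B)\,y_-=(\adj T)\,y_+\ ,
\ee
where $\adj$ is the adjugate and
\be
B=Q\begin{pmatrix}0&\zeta/\bz^2\\\bz/\zeta^2&0\end{pmatrix},\qquad
T=\begin{pmatrix}q_++3p_+/\zeta&3(M\bz-Q^2)/Q\bz\\-3Q\bz/\zeta^2&q_-+3p_-/\zeta\end{pmatrix}.
\ee
Let $E=\sqrt\Delta+\bv$, so that $\adj E=\sqrt\Delta-\bv$ and $\det E=-(M^2-Q^2)\Sigma/Q^2$. The relations
\be
\p_\pm\zeta=p_\pm\ ,\quad\p_\pm\bz=p_\mp\ ,\quad\p_\pm p_\pm=\zeta-M\ ,\quad\p_\pm p_\mp=\bz-M\ ,\quad p_+p_-=\Sigma-2Mr+Q^2
\ee
imply $\p_+(\bZ E)=B\bZ E$ and $\p_-(\bZ\adj E)=-B\bZ\adj E$. The matrix $\bZ E$ is Hintz's integrating factor. Setting $y_+=\bZ Ez_+$ and $y_-=\bZ(\adj E)z_-$ gives
\be\label{zeq}
\p_+z_+=Cz_-\ ,\qquad\p_-z_-=(\adj C)z_+\ ,\qquad C=\frac{(\adj E)\,\bZ^{-1}T\bZ\,(\adj E)}{\det E}\ .
\ee
With $\sigma_-=\frac12(\sigma_1-i\sigma_2)$ one has
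\be
\begin{aligned}
\bZ^{-1}T\bZ&=\diag(q_+,q_-)+\frac{3E}{\zeta}-\frac{3M}{Q}\sigma_-\ ,\\
(\adj E)\diag(q_+,q_-)(\adj E)&=-\big(2i\omega\Sigma+3\bz-3M\big)\adj E-(\det E)\diag(q_-,q_+)\ ,\\
(\adj E)\,\sigma_-(\adj E)&=(\det E)\,\sigma_--\frac{M\bz-Q^2}{Q}\adj E\ .
\end{aligned}
\ee
The terms in $1/\zeta$ cancel in $C$, leaving
\be
C=-\diag(q_-,q_+)+i\xi\adj E-\frac{3M}{Q}\sigma_-=-q+i\big(\Theta_2\sigma_3+\Theta_3\sigma_2-b\,\sigma_1\big)\ .
\ee
Here $q=\frac12(q_++q_-)-i\xi\sqrt\Delta$ and $b=\frac12(b_+(r)+b_-(r))$ depend only on $r$. Writing $z_\pm=U_1\pm i\sigma_1U_2$ turns (\ref{zeq}) into
\be
(\sqrt\Delta\,\p_r+q)\,U_1=-(b+i\cH)\,U_2\ ,\qquad(\sqrt\Delta\,\p_r-q)\,U_2=-(b-i\cH)\,U_1\ .
\ee
Expanding in eigenfunctions of $\cH$, with $U_1=\Delta^{3/4}R_1\chi$ and $U_2=\Delta^{5/4}R_2\chi$, gives (\ref{modes}) and (\ref{radial}).

\section{Accuracy of the matching}
Fix $Q$, $m$, $n\neq0$ and an angular mode with $\beta\neq0$, and let $\tau\to0$ with $r_+=1$. The parameters $M,a,\omega$ differ from their limits by $O(\tau)$. So does $\lambda$, because $\cH$ changes by a bounded operator of norm $O(\tau)$.

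In terms of $u=(\Delta^{3/4}R_1,\Delta^{5/4}R_2)^T$ the exact equations (\ref{radial}) read $xu'=Nu$, with $N$ traceless. The determinant of two solutions is therefore constant. Let $u^H$ be the ingoing solution with $R_2\sim x^{-2-in/2}$ at the horizon. Let $u^\infty$ be the outgoing solution with $u^\infty\sim x^{-3/2+2iM\omega}e^{i\omega x}(M,iQ)^T$. The incoming solution is asymptotically proportional to $(Q,iM)^T$, so evaluating the determinant at infinity gives
\be
Y_{in}=\frac1Q\,|\det(u^H,u^\infty)|\ .
\ee
Denote by $u_{near}$ and $u_{far}$ the corresponding solutions of (\ref{neareq}) and (\ref{fareq}), and by $N_{near}$ and $N_{far}$ the coefficient matrices of those equations.

For $x\leq\tau$, the equations in the variable $x/\tau$ depend smoothly on $\tau$. Their exponents at the horizon are independent of $\tau$ and are non-resonant. Hence $u^H$ and $u_{near}$ agree at $x=\tau$ up to a relative error $O(\tau)$. For $x\geq1$, the outgoing solution is fixed by the usual Volterra equation at an irregular singular point with distinct eigenvalues $\pm i\omega$, and depends smoothly on the parameters. Hence $u^\infty-u_{far}=O(\tau)$ at $x=1$.

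On the remaining interval $\tau\leq x\leq1$,
\be\label{Nest}
N-N_{near}=O(x)\ ,\qquad N-N_{far}=O(\tau/x)\ ,\qquad N-N_0=O(x+\tau/x)\ .
\ee
The matrix $N_0$ has distinct eigenvalues $\pm\beta$, and the integral of $(x+\tau/x)\,dx/x$ over the interval is bounded. By Gronwall's inequality, the propagators of all three systems between points $x_<$ and $x_>$ are bounded in either direction by a constant times $(x_>/x_<)^{\nu}$, where $\nu={\rm Re}\,\beta$. Let $\mathcal N=|u_{near}(\tau)|$. Duhamel's formula and (\ref{Nest}) then give, at $x=\sqrt\tau$,
\be\label{est}
\begin{aligned}
u^H&=O(\mathcal N\tau^{-\nu/2})\ ,&\qquad u^H-u_{near}&=O(\mathcal N\tau^{(1-\nu)/2})\ ,\\
u^\infty&=O(\tau^{-\nu/2})\ ,&u^\infty-u_{far}&=O(\tau^{(1-\nu)/2})\ .
\end{aligned}
\ee

Let $\tilde u$ be the far-region solution constructed by matching in section 4.4. Suppose first that $2\beta$ is not an integer. Then $u_{near}$ and $\tilde u$ are both sums of the powers $x^{\pm\beta}$ with the same leading coefficients, corrected by series in $\tau/x$ and in $x$ respectively. At $x=\sqrt\tau$ their difference is therefore also $O(\mathcal N\tau^{(1-\nu)/2})$. Evaluating the determinant there,
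\be
\det(u^H,u^\infty)=\det(\tilde u,u_{far})+O(\mathcal N\tau^{\frac12-\nu})\ .
\ee
The first term on the right gives (\ref{Yin}). It is bounded below by a constant times $\mathcal N\tau^{-\nu}$. For real $\beta$ this holds because $W_2(\beta)$ is nonzero and dominates, and for imaginary $\beta$ it follows from (\ref{wineq}). The relative error in $Y_{in}$, and hence in (\ref{full}), is $O(\tau^{1/2})$.

If $2\beta$ is a positive integer, we keep only the $x^\beta$ solution in $\tilde u$. The other terms of $u_{near}$ may now contain logarithms, and at $x=\sqrt\tau$ they have relative size $O(\tau^{1/2}\log\tau)$. The same argument gives (\ref{main}) with this error.

\end{document}
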